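\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, times}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf Commutativity of non-stable $K_1$ and self-duality of stably free modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions on the dimension for the groups $SL_n/E_n$ to be abelian, and for stably free modules of given rank to be self-dual.
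\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section*{Introduction}

Let $R$ be a Noetherian ring of dimension $d$ and let $n\geq 3$. By a theorem of A. Suslin, the subgroup $E_n(R)$ generated by elementary matrices is normal in $GL_n(R)$ (\cite{Suslin77b}), so that $SL_n(R)/E_n(R)$ is a group. The stability theorem of H. Bass and L. Vaserstein identifies it with $SK_1(R)$ when $d\leq n-2$ (\cite{Bass68}, \cite{Vaserstein69}), and it is then abelian. W. van der Kallen showed that commutativity can fail outside this range, with an example in which $n=d=4$ (\cite{vdK89}). A. Bak then proved that the group is always nilpotent, of class at most $d-n+3$ if $d\geq n-2$ (\cite{Bak91}). To our knowledge, the dimension in which commutativity first fails was not known, even for $n=3$.

A similar question arises for a stably free module $P$ and its dual $P^\vee$. These two modules have the same rank and the same class in $K_0(R)$, and they are isomorphic if $P$ is the kernel of a unimodular row of even length. M. Nori, R. Rao and R. Swan showed that this can fail for rows of odd length at least $5$ (\cite{NRS10}, \cite{Swan}). The generic row of length $r+1$ lives on a quadric of dimension $2r+1$, whereas Bass's cancellation theorem only rules out examples of rank $r$ in dimension less than $r$. Again, we know of no earlier determination of the exact range.

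We answer both questions.

\begin{thmA}
Let $n\geq 3$. The group $SL_n(R)/E_n(R)$ is abelian for every Noetherian ring $R$ of dimension $d$ if and only if $d\leq n-2$.
\end{thmA}

\begin{thmB}
Let $r,d\geq 0$.
\begin{enumerate}
\item Every stably free module of rank $r$ over every Noetherian ring of dimension $d$ is self-dual if and only if $r\leq 2$, or $r\geq d+1$, or $r=d$ is odd.
\item Let $k$ be an algebraically closed field in which all positive integers less than $d$ are invertible. Every stably free module of rank $r$ over every smooth affine $k$-algebra of dimension $d$ is self-dual if and only if $r\leq 2$, or $r\geq d-1$, or $r=d-2$ is odd.
\end{enumerate}
\end{thmB}

The counterexamples in Theorem A and in Theorem B(1) are regular algebras of finite type over a field of any prescribed characteristic, and they are smooth in characteristic zero. Thus $SL_3/E_3$ can be non-abelian on a smooth affine surface, and Bak's bound is attained for $d=n-1$ and every $n\geq 3$. The least dimension of a Noetherian ring carrying a stably free module which is not self-dual is $4$. For smooth complex affine algebras, it is $6$.

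The idea behind Theorem A comes from topology. R. Bott proved that the Samelson product of generators of $\pi_3(U(n))$ and $\pi_{2n-3}(U(n))$ is $(n-2)!$ times a generator of $\pi_{2n}(U(n))=\Z/n!$ (\cite{Bott60}). We reproduce this phenomenon on a variety of dimension $n-1$. If two specific matrices commuted modulo $E_n$, we could patch them into a vector bundle of rank $n$ on a large open subset of $\PP^2\times\PP^{n-1}$. The vanishing of its Chern class $c_{n+1}$ would then contradict the Riemann--Roch theorem. Theorem B follows from the same Riemann--Roch congruence on a single projective space.

Several of the tools are borrowed. Patching bundles on complements of hypersurfaces over $k(T)$, and testing them in the Chow group of zero-cycles, is the method of N. Mohan Kumar (\cite{Kumar85}). Factorial obstructions for unimodular rows go back to R. Swan and J. Towber (\cite{SwanTowber75}), and their derivation from Riemann--Roch to Mohan Kumar and Nori (see \cite{SwanMKN}). Lowering the dimension of an example by enlarging the ground field is a device used by Suslin (\cite{Suslin82}).

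Section \ref{sec:preliminaries} contains the varieties and the congruence on which all our examples rest. In Section \ref{sec:sufficient}, we derive the sufficiency of the conditions in both theorems from known results. Their necessity is established in Section \ref{sec:commutativity} for Theorem A and in Section \ref{sec:duality} for Theorem B.

\subsection*{Notation and conventions}

All rings are commutative with $1$, dimension means Krull dimension, and stably free modules are finitely generated. Affine algebras over a field are assumed to be domains. A unimodular row is written as a column whenever a matrix acts on it. We write $CH^*(Y)$ for the Chow ring of a smooth variety $Y$, and we refer to \cite{Fulton98} for Chern classes.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Unimodular rows and patching}

For a unimodular row $a\in R^N$, let $P(a)$ be the kernel of the map $R^N\to R$, $v\mapsto a\cdot v$. Two such modules $P(a)$ and $P(a')$ are isomorphic if and only if $a'=\sigma a$ for some $\sigma\in GL_N(R)$. In particular, permuting the entries of $a$ or multiplying them by units does not change $P(a)$. If $a\cdot b=1$, then $R^N=P(b)\oplus Ra$, and therefore
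\begin{equation}\label{eqn:dual}
P(a)^\vee\simeq R^N/Ra\simeq P(b).
\end{equation}

We will use two classical results. The first is proved in \cite{Suslin77a}.

\begin{thm}[Suslin]\label{thm:Suslin}
If $(a_1,\ldots,a_m)$ is a unimodular row over a ring $R$ and $m\geq 2$, then $(a_1,a_2,a_3^2,\ldots,a_m^{m-1})$ is the first column of a matrix in $SL_m(R)$.
\end{thm}

The second is \cite[Lemma 1 and proof of Theorem 1]{Quillen76}, applied to the endomorphism algebra of a vector bundle (see also \cite[\S V.1]{Lam06}).

\begin{lem}[Quillen]\label{lem:Quillen}
Let $S$ be an affine scheme covered by two principal open subsets $U$ and $W$, and let $G$ be a vector bundle on $S$. Let $\varepsilon(t)$ be an automorphism of the pull-back of $G$ to $(U\cap W)\times\A^1$ with $\varepsilon(0)=1$. Then
\[
\varepsilon(t)=\varepsilon_U(t)^{-1}\varepsilon_W(t)
\]
for automorphisms $\varepsilon_U(t)$ over $U\times\A^1$ and $\varepsilon_W(t)$ over $W\times\A^1$ with $\varepsilon_U(0)=1$ and $\varepsilon_W(0)=1$.
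\end{lem}

Given an open cover $Z=U\cup W$ and a matrix $\sigma\in GL_m(\OO(U\cap W))$, the bundle \emph{patched by $\sigma$} is the one whose sections are the pairs of columns $(s_U,s_W)$ such that $s_U=\sigma s_W$ on $U\cap W$. Recall also that if a section of a rank $m$ bundle on a smooth variety of dimension $m$ has a finite zero scheme, then the cycle of this scheme represents the top Chern class (\cite[Proposition 14.1]{Fulton98}).

\subsection{Some open subsets of projective spaces}\label{sec:varieties}

Let $k$ be any field and let $F=k(T)$. Fix integers $m_1,\ldots,m_s\geq 2$; we will only need $s=1$ and $s=2$. Set
\[
N=m_1+\ldots+m_s,\qquad \Pi=\PP^{m_1}_F\times\ldots\times\PP^{m_s}_F.
\]
Choose a positive multiple $M$ of $N!$ such that $(M/N!)\td(\Pi)$ has integral coefficients, where $\td(\Pi)\in CH^*(\Pi)\otimes\mathbb Q$ is the Todd class. Put $D=M\cdot N!$. For $m\leq N$, define
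\[
\varphi_m=\sum_{i=1}^m T^ix_i^D,\qquad Y_m=\PP^m_F\setminus\{x_0^D+\varphi_m=0\},\qquad C_m=Y_m\cap\{\varphi_m=0\},
\]
and let $W_m=Y_m\setminus C_m$. The variety $Y_m$ is smooth and affine. The coordinate $x_0$ does not vanish on $C_m$, so that $\OO(1)$ is trivial on $C_m$.

We identify the chart $x_0\neq 0$ with $\A^m$ by setting $x_0=1$. Then $Y_m\cap\A^m$ is defined by $1+\varphi_m\neq0$, and $C_m$ is the hypersurface $\varphi_m=0$ of $\A^m$. It contains the origin $o$. Call a polynomial $\rho\in F[z]$ \emph{admissible} if $\rho(0)\neq 0$ and $1+z$ divides $\rho$. In that case, $U_\rho=\{\rho(\varphi_m)\neq 0\}\subset\A^m$ is an open subset of $Y_m$ containing $C_m$. Hence
\begin{equation}\label{eqn:cover}
Y_m=U_\rho\cup W_m,\qquad U_\rho\cap W_m=\Spec F[x_1,\ldots,x_m]\Big[\frac 1{\varphi_m\,\rho(\varphi_m)}\Big].
\end{equation}
Finally, let $Y=Y_{m_1}\times\ldots\times Y_{m_s}\subset \Pi$.

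\begin{lem}\label{lem:degree}
The degree of zero-cycles induces a homomorphism $\deg:CH^N(Y)\to\Z/M$.
\end{lem}

\begin{proof}
By the localization sequence, it suffices to show that $M$ divides the degree of every closed point of $\Pi\setminus Y$. Such a point projects to a closed point of one of the hypersurfaces $x_0^D+\varphi_m=0$. Let then $L/F$ be a finite extension over which $\sum_{i=0}^mT^ix_i^D=0$ has a non trivial solution.

Let $v:L^\times\to\Z$ be a normalized valuation lying over the $T$-adic valuation, with ramification index $e=v(T)$. Two nonzero terms of the sum have the same valuation. Thus $D$ divides $e(i-j)$ for some $1\leq i-j\leq N$. As $i-j$ divides $N!$, we find that $M$ divides $e$. The integral closure of $k[T]$ in $L$ is finite over $k[T]$, so $[L:F]$ is the sum over all such $v$ of the products of the ramification index and the residual degree. It is therefore a multiple of $M$.
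\end{proof}

\subsection{A congruence for Chern classes}

Let $p_j:Y\to Y_{m_j}$ be the projections and let $h_j=c_1(p_j^*\OO(1))$. The ring $CH^*(Y)$ is a quotient of $CH^*(\Pi)$, and so it is generated by the classes $h_j$.

\begin{prop}\label{prop:congruence}
Let $\eta\in K_0(Y)$ be a class whose restriction to $p_j^{-1}(W_{m_j})$ is zero for every $j$. Then:
\begin{enumerate}
\item $\gamma\cdot c_i(\eta)=0$ for every $i>0$ and every $\gamma\in CH^l(Y)$ with $l>0$;
\item the element $\deg c_N(\eta)$ of $\Z/M$ is a multiple of $(N-1)!$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i>0$, the class $c_i(\eta)$ vanishes on $p_j^{-1}(W_{m_j})$. It is thus represented by a cycle on $p_j^{-1}(C_{m_j})$, where $p_j^*\OO(1)$ is trivial. It follows that $h_j\cdot c_i(\eta)=0$ for every $j$, which gives (1).

Since $\Pi$ is regular, $\eta$ is the restriction of a class $\xi\in K_0(\Pi)$, necessarily of rank $0$. Let $0<i<N$. Each coefficient of $c_i(\xi)$ in the monomial basis of $CH^i(\Pi)$ is the degree of the product of $c_i(\xi)$ with a monomial of degree $N-i>0$ in the hyperplane classes. This product vanishes on $Y$ by (1), and Lemma \ref{lem:degree} shows that the coefficient is divisible by $M$. Hence $c_i(\xi)\in M\cdot CH^i(\Pi)$.

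By Newton's formulas, $i!\ch_i(\xi)$ is the sum of $(-1)^{i-1}i\,c_i(\xi)$ and of an integral polynomial without constant term in $c_1(\xi),\ldots,c_{i-1}(\xi)$. We obtain
\[
\ch(\xi)\in\frac{(-1)^{N-1}}{(N-1)!}\,c_N(\xi)+\frac{M}{N!}\,CH^*(\Pi).
\]
By the Riemann--Roch theorem, the degree of the zero-dimensional part of $\ch(\xi)\td(\Pi)$ is the integer $\chi(\Pi,\xi)$. Our choice of $M$ now implies that $(N-1)!$ divides the degree of $c_N(\xi)$. Reducing modulo $M$ gives (2).
\end{proof}

\section{The conditions are sufficient}\label{sec:sufficient}

For Theorem A, the stability theorem gives $SL_n(R)/E_n(R)\simeq SK_1(R)$ when $d\leq n-2$, and there is nothing more to prove.

We turn to Theorem B. Let $P$ be stably free of rank $r$. If $r\leq 1$, then $P$ is free. If $r=2$, the pairing $P\otimes P\to\Lambda^2P\simeq R$ is perfect, and $P$ is self-dual.

Next, suppose that $P=P(a)$ for a row $a$ of even length $N$. Let $\omega$ be the standard symplectic form on $R^N$, and write the linear form defined by $a$ as $\omega(v,-)$. There is a vector $u$ with $\omega(v,u)=1$. The form $\omega$ is non degenerate on the orthogonal complement $Q$ of $Ru\oplus Rv$, and $P=Rv\oplus Q$. Thus $P$ is self-dual. In other words:
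\begin{equation}\label{eqn:odd}
\text{if $r$ is odd and $P\oplus R$ is free, then $P$ is self-dual.}
\end{equation}

Over a Noetherian ring of dimension $d$, stably free modules of rank at least $d+1$ are free (\cite{Bass68}). Together with \eqref{eqn:odd}, this proves that the condition in (1) is sufficient.

In the situation of (2), stably free modules of rank $d$ are free by \cite{Suslin77a}. Those of rank $d-1$ are free by the main theorem of \cite{FRS12}, which applies to smooth affine algebras of dimension $d$ over an algebraically closed field in which $(d-1)!$ is invertible. We conclude using \eqref{eqn:odd} again.

\section{A necessary condition for commutativity}\label{sec:commutativity}

\subsection{The example}

Let $n\geq 3$. We use the construction of Section \ref{sec:varieties} with $(m_1,m_2)=(2,n-1)$, so that $N=n+1$. Write $Y=Y'\times Y''$ with $Y'=Y_2$ and $Y''=Y_{n-1}$, and use the notation $W',W'',C''$ in the same way. Denote by $x=(x_1,x_2)$ and $y=(y_1,\ldots,y_{n-1})$ the affine coordinates on the two factors, and set $\varphi=\varphi_2(x)$, $\psi=\varphi_{n-1}(y)$. Consider the rings
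\[
A=k[T,x,y]\Big[\frac1{\varphi\psi}\Big],\qquad R=F(z,w)[x,y]/\langle\varphi-z,\ \psi-w\rangle,
\]
where $z$ and $w$ are indeterminates. The ring $R$ is the localization of $F[x,y]$ at all the nonzero polynomials in $\varphi$ and $\psi$. It is thus a regular domain containing $A$. It has dimension $n-1$, and it is smooth over $F(z,w)$ if $k$ has characteristic zero.

The rows $x$ and $y$ are unimodular once $\varphi$ and $\psi$ are inverted. Set
\[
f=\begin{pmatrix} x_1 & -T^2x_2^{D-1}/\varphi\\ x_2 & Tx_1^{D-1}/\varphi\end{pmatrix}\in SL_2\big(k[T,x][1/\varphi]\big).
\]
Using Theorem \ref{thm:Suslin}, choose $g\in SL_{n-1}(k[T,y][1/\psi])$ with first column $(y_1,y_2,y_3^2,\ldots,y_{n-1}^{n-2})$. We also write $f$ and $g$ for the matrices of size $n$ obtained by adding an identity block.

\begin{thm}\label{thm:commutator}
The commutator $fgf^{-1}g^{-1}$ does not belong to $E_n(R)$.
\end{thm}

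This proves the necessity in Theorem A for $d=n-1$. For larger $d$, use a polynomial ring over $R$: its group $SL_n/E_n$ surjects onto that of $R$.

\subsection{Proof of Theorem \ref{thm:commutator}}

Suppose that the commutator is elementary over $R$. It is then elementary over $F[x,y][1/p(\varphi,\psi)]$ for some nonzero $p\in F[z,w]$, which we may take to be divisible by $zw(1+z)(1+w)$. Write
\[
p=w^aq(z,w)\ \text{ with } q(z,0)\neq0,\qquad q(z,0)=z^b\rho(z)\ \text{ with }\rho(0)\neq 0.
\]
Then $b\geq 1$, the polynomial $\rho$ is admissible, and $1+w$ divides $q$. We use the covers \eqref{eqn:cover}
\[
Y'=U'\cup W',\quad U'=U_\rho,\qquad\qquad Y''=U''\cup W'',\quad U''=U_{1+z},
\]
and we set $B=U'\cap W'=\Spec F[x][1/q(\varphi,0)]$.

\medskip
\noindent\emph{Step 1: two auxiliary bundles.} Let $E_f$ and $E_g$ be the bundles of rank $n$ on $Y'$ and $Y''$ patched by $f$ and $g$. The bundle $E_f$ is the sum of a trivial bundle and of a bundle of rank $2$. The latter has a section equal to $e_1$ on $W'$ and to $(x_1,x_2)$ on $U'$, whose zero scheme is the reduced origin. In the same way, $E_g$ is the sum of $\OO$ and of a bundle of rank $n-1$. This bundle has a section whose zero scheme is supported at the origin and has length $(n-2)!$. Therefore
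\begin{equation}\label{eqn:chern}
\begin{aligned}
c_2(E_f)&=[o], &\quad c_i(E_f)&=0\ \text{ for } i>2,\\
c_{n-1}(E_g)&=(n-2)!\,[o], &\quad c_i(E_g)&=0\ \text{ for } i>n-1.
\end{aligned}
\end{equation}
We keep the names $E_f$ and $E_g$ for the pull-backs of these bundles to open subsets of $Y$.

\medskip
\noindent\emph{Step 2: an automorphism of $E_g$ over $B\times Y''$.} Consider the following open subsets of the affine scheme $S=B\times Y''$:
\[
\mathcal W=B\times W'',\qquad \mathcal U=\{(x,y)\in B\times\A^{n-1}\mid q(\varphi,\psi)\neq0\}\subset B\times U''.
\]
As $q(\varphi,0)$ is invertible on $B$, the set $\mathcal U$ contains $B\times C''$. Thus $S=\mathcal U\cup\mathcal W$.

Both sets are principal. To see this, let $u=y_0^D/(y_0^D+\psi)$ in homogeneous coordinates, which is a regular function on $Y''$. Then $\mathcal W$ is defined by $1-u\neq 0$. On the chart $y_0=1$ we have $\psi=(1-u)/u$. So $\mathcal U$ is defined by the non vanishing of the regular function $u^{e+1}q(\varphi,(1-u)/u)$, where $e$ is the degree of $q$ in $w$.

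The bundle $E_g$ comes with a trivialization over $\mathcal U$ and one over $\mathcal W$, and the matrix $f$ is defined on all of $S$. Let $\beta_{\mathcal U}$ and $\beta_{\mathcal W}$ be the automorphisms of $E_g|_{\mathcal U}$ and $E_g|_{\mathcal W}$ given by $f$ in the respective trivializations. On $\mathcal U\cap\mathcal W$, in the trivialization coming from $\mathcal U$, we have
\[
\beta_{\mathcal U}\beta_{\mathcal W}^{-1}=fgf^{-1}g^{-1}.
\]
The function $p(\varphi,\psi)$ is invertible on $\mathcal U\cap\mathcal W$, so this matrix is a product of elementary matrices there. Multiplying their off-diagonal entries by $t$, we get an automorphism $\varepsilon(t)$ with $\varepsilon(0)=1$ and $\varepsilon(1)=\beta_{\mathcal U}\beta_{\mathcal W}^{-1}$.

By Lemma \ref{lem:Quillen}, we can write $\varepsilon(t)=\varepsilon_{\mathcal U}(t)^{-1}\varepsilon_{\mathcal W}(t)$. Then $\varepsilon_{\mathcal U}(1)\beta_{\mathcal U}$ and $\varepsilon_{\mathcal W}(1)\beta_{\mathcal W}$ agree on $\mathcal U\cap\mathcal W$. They define an automorphism $\alpha$ of $E_g$ over $S$, whose matrix over $\mathcal W$ is $\varepsilon_{\mathcal W}(1)f$.

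\medskip
\noindent\emph{Step 3: a bundle of rank $n$ on $Y$.} Let $\mathcal E$ be obtained by gluing $E_g|_{U'\times Y''}$ and $E_g|_{W'\times Y''}$ along $S$ by means of $\alpha$. Set
\[
\eta=[\mathcal E]-[E_f]-[E_g]+[\OO^n]\in K_0(Y).
\]
Over $W'\times Y''$, the bundle $E_f$ is trivial and $\mathcal E\simeq E_g$. So $\eta$ vanishes there.

Over $Y'\times W''$, the bundle $E_g$ is trivial, while $\mathcal E$ is patched by $\varepsilon_{\mathcal W}(1)f$ and $E_f$ is patched by $f$. The matrix $\varepsilon_{\mathcal W}(t)f$ patches a bundle on $Y'\times W''\times\A^1$ which restricts to $\mathcal E$ at $t=1$ and to $E_f$ at $t=0$. By homotopy invariance of $K_0$ for regular schemes, $\eta$ vanishes on $Y'\times W''$ as well. Proposition \ref{prop:congruence} therefore applies to $\eta$.

\medskip
\noindent\emph{Step 4: the contradiction.} Take the component of codimension $n+1$ in the Whitney formula $c(\mathcal E)=c(E_f)c(E_g)c(\eta)$. The left-hand side gives $0$, because $\mathcal E$ has rank $n$. On the right-hand side, the terms involving $c_i(\eta)$ with $0<i<n+1$ vanish by Proposition \ref{prop:congruence}(1). In view of \eqref{eqn:chern}, we are left with
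\[
0=c_2(E_f)\,c_{n-1}(E_g)+c_{n+1}(\eta)=(n-2)!\,[(o,o)]+c_{n+1}(\eta).
\]
Apply $\deg$. Since $n!$ divides $M$, Proposition \ref{prop:congruence}(2) shows that $n!$ divides $(n-2)!$, which is absurd. \qed

\begin{rem}
The matrices $f$ and $g$ have entries in $A$, so $SL_n(A)/E_n(A)$ is not abelian either. This gives a smooth rational example of dimension $n+2$ over any field $k$, including algebraically closed ones. We do not prove that $n+2$ is the least possible dimension over an algebraically closed field.
\end{rem}

\section{A necessary condition for self-duality}\label{sec:duality}

We now use Section \ref{sec:varieties} with $s=1$ and $m_1=N\geq 2$. Write $x=(x_1,\ldots,x_N)$, $\varphi=\varphi_N$ and $W=W_N$, and let
\[
A=k[T,x]\Big[\frac1\varphi\Big],\qquad R=F(z)[x]/\langle\varphi-z\rangle.
\]
The ring $A$ is smooth of dimension $N+1$ over $k$. The ring $R$ is the localization of $F[x]$ at the nonzero polynomials in $\varphi$. It is regular of dimension $N-1$, and smooth over $F(z)$ in characteristic zero. For a tuple $\mu=(\mu_1,\ldots,\mu_N)$ of positive integers, the row $x^\mu=(x_1^{\mu_1},\ldots,x_N^{\mu_N})$ is unimodular over $A$, hence over $R$.

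\subsection{Even rank}

\begin{prop}\label{prop:rows}
If $P(x^\mu)\simeq P(x^\nu)$ over $R$, then $\prod_i\mu_i\equiv\prod_i\nu_i$ modulo $(N-1)!$.
\end{prop}

\begin{proof}
There is a matrix $\sigma\in GL_N(R)$ with $x^\nu=\sigma x^\mu$. It is defined and invertible over $F[x][1/(\varphi\,\rho(\varphi))]$ for some admissible $\rho$, that is, over $U_\rho\cap W$.

Let $V=\bigoplus_i\OO(\mu_i)$ on $Y$, with the section $\theta=(x_1^{\mu_1},\ldots,x_N^{\mu_N})$ given in homogeneous coordinates. Its zero scheme is supported at $o$ and has length $\prod_i\mu_i$. Trivialize $V$ over $U_\rho$ by means of $x_0$, so that $\theta$ becomes the column $x^\mu$. Let $V'$ be obtained by gluing $V|_W$ to the trivial bundle on $U_\rho$ by means of $\sigma$. Then $\theta|_W$ and $x^\nu$ glue to a section of $V'$. Its zero scheme is supported at $o$ and has length $\prod_i\nu_i$. Thus
\[
\deg c_N(V)=\prod_i\mu_i,\qquad \deg c_N(V')=\prod_i\nu_i\qquad\text{in }\Z/M.
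\]
The class $\eta=[V']-[V]$ vanishes on $W$. By the Whitney formula and Proposition \ref{prop:congruence}(1), we have $c_N(V')=c_N(V)+c_N(\eta)$. The result follows from Proposition \ref{prop:congruence}(2).
\end{proof}

\begin{cor}\label{cor:notselfdual}
Let $N\geq 5$ be odd, and let $\mu$ be $(1,1,\ldots,1)$ or $(2,1,\ldots,1)$. Then $P(x^\mu)$ is self-dual neither over $R$ nor over $A$.
\end{cor}

\begin{proof}
It is enough to work over $R$. The row $b$ with entries $b_i=T^ix_i^{D-\mu_i}/z$ satisfies $x^\mu\cdot b=1$. By \eqref{eqn:dual}, the dual of $P(x^\mu)$ is then $P(x^\nu)$ with $\nu_i=D-\mu_i$. As $N$ is odd and $(N-1)!$ divides $D$, we have $\prod_i\nu_i\equiv-\prod_i\mu_i$ modulo $(N-1)!$. If $P(x^\mu)$ were self-dual, Proposition \ref{prop:rows} would show that $(N-1)!$ divides $2\prod_i\mu_i$. But this number is $2$ or $4$, and $(N-1)!\geq 24$.
\end{proof}

For an even rank $r\geq 4$, take $N=r+1$. We obtain a stably free module of rank $r$ which is not self-dual over a regular ring of dimension $r$, and another one over a smooth $k$-algebra of dimension $r+2$.

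\subsection{Odd rank}

\begin{lem}\label{lem:split}
Let $(a_1,\ldots,a_N)$ be a unimodular row of odd length $N\geq 3$ over a ring $\Lambda$. Then $P(a_1^2,a_2,\ldots,a_N)$ has a free direct summand of rank $1$.
\end{lem}

\begin{proof}
Let $I=\langle a_4,\ldots,a_N\rangle$ and $v=(a_1^2,a_2,a_3)$. By Theorem \ref{thm:Suslin}, the kernel of $v$ over $\Lambda/I$ is free. So we can choose $w_0\in\Lambda^3$ which is unimodular modulo $I$ and satisfies $v\cdot w_0\in I$. Choose also $u\in\Lambda^3$ with $v\cdot u\equiv 1$ modulo $I$, and set
\[
w=(v\cdot u)\,w_0-(v\cdot w_0)\,u.
\]
Then $v\cdot w=0$ and $w\equiv w_0$ modulo $I$. It follows that the vector $(w,a_5,-a_4,\ldots,a_N,-a_{N-1})$ is unimodular and lies in $P(a_1^2,a_2,\ldots,a_N)$. It generates the required summand.
\end{proof}

For an odd rank $r\geq 3$, take $N=r+2$. Lemma \ref{lem:split} gives a decomposition $P(x_1^2,x_2,\ldots,x_N)\simeq Q\oplus A$, with $Q$ stably free of rank $r$. By Corollary \ref{cor:notselfdual}, neither $Q$ nor $Q\otimes_AR$ is self-dual. Here $R$ has dimension $r+1$ and $A$ has dimension $r+3$.

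A module which is not self-dual remains so after a polynomial extension of the ring, as one sees by setting the variables equal to zero. We therefore have examples of rank $r\geq 3$ over Noetherian rings in every dimension $d\geq r$, except for $d=r$ odd. We also have examples over smooth $k$-algebras in every dimension $d\geq r+2$, except for $d=r+2$ odd. These are exactly the cases excluded by the conditions of Theorem B, whose proof is now complete.

\begin{rem}
Let $k=\mathbb Q$ and $N=5$. The tangent module of $R$ over $F(z)$ is the kernel of the row $(DT^ix_i^{D-1})_i$, which is isomorphic to $P(x)^\vee$. Hence the tangent and cotangent bundles of the smooth affine fourfold
\[
Tx_1^D+T^2x_2^D+T^3x_3^D+T^4x_4^D+T^5x_5^D=z
\]
over $\mathbb Q(T,z)$ are both stably trivial, but they are not isomorphic.
\end{rem}

\end{document}
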